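\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}{Property}

\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3 }#1}
\theoremstyle{named}
\newtheorem*{namedlemma}{Lemma}

\newtheoremstyle{author}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1 (#3)}
\theoremstyle{author}
\newtheorem*{authortheorem}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Explicit evaluation points for Shamir's scheme under physical-bit leakage}
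\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shamir's secret sharing with random evaluation points withstands an adversary who reads some binary digits of every share. We construct such points deterministically. For $n$ parties, any threshold $k\ge 2$, and $s\ge n$ probed digits in total, we obtain the following.
\begin{enumerate}
\item For every $\lambda$-bit prime with $\lambda\ge Cns^2\log s$, a closed formula gives points with insecurity at most $2^{-c\lambda/(ns^2)}$.
\item For fixed $n,s$ and every large prime $p$, a deterministic polynomial-time algorithm gives points with insecurity $(\log p)^{O(1)}/p$.
\item In a field extension of degree $\lambda\ge Cns^2$, with any polynomial basis, the same formula gives perfect security.
\end{enumerate}
For $k=2$ the bound in (2) is optimal up to the power of the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

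Shamir's scheme \cite{shamir} is the standard way of distributing a secret among $n$ parties. One fixes a finite field $\F$, a threshold $2\le k\le n$, and distinct nonzero \emph{evaluation points} $\alpha_1,\dots,\alpha_n\in\F$. A secret $\sigma$ is shared by choosing a uniformly random polynomial $P$ of degree less than $k$ with $P(0)=\sigma$, and giving $P(\alpha_i)$ to party $i$. Any $k-1$ shares are independent of $\sigma$.

Benhamouda, Degwekar, Ishai and Rabin \cite{bdir} asked what happens if a little information escapes from \emph{every} share. Their conjecture on this question was recently proved by Zhang, Wang and Kong \cite{zwk}: over a prime field, if $k\ge cn$, then one arbitrary bit from each share gives advantage $e^{-\Omega(n)}$, whatever the points are. This does not cover $k=o(n)$, and for a fixed number of parties the bound does not improve as the field grows.

In those cases the choice of points matters, even if the adversary only reads stored digits. Let $p$ be a prime with $2^{\lambda-1}<p<2^\lambda$, and identify $\F_p$ with $\{0,\dots,p-1\}$. For $1\le e\le\lambda$, the \emph{$e$-th bit} of a residue is its binary digit of weight $2^{e-1}$. A \emph{pattern} is a tuple $E=(E_1,\dots,E_n)$ of subsets of $\{1,\dots,\lambda\}$, and its \emph{size} is $\sum|E_i|$. It reveals the bits of the $i$-th share at the positions $E_i$. The \emph{insecurity} $\Delta_k(\alpha;s)$ is the largest statistical distance between the revealed bits for two secrets, over all pairs of secrets and all patterns of size at most $s$.

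For example, if $k=2$ and $(\alpha_1,\alpha_2)=(1,3)$, then the two lowest bits give an advantage bounded away from zero as $p\to\infty$. Most points behave much better. The following is a special case of the main result of \cite{mnpsw}.

\begin{authortheorem}[Maji--Nguyen--Paskin-Cherniavsky--Suad--Wang, 2021]
Fix $n,k,s$. Random evaluation points in $\F_p$ satisfy $\Delta_k(\alpha;s)\le 2^{-\Omega(\lambda)}$ with probability $1-2^{-\Omega(\lambda)}$.
\end{authortheorem}

The proof does not exhibit a secure tuple. This left the following problem, which has been studied in \cite{hmny,mnpy,venkitesh}.

{\it Question:} Can secure evaluation points be constructed deterministically, in time polynomial in $\lambda$?

We answer it affirmatively, with two constructions. The first is a formula. Given $2\le n\le s$, let $q$ be the least prime greater than $20s$, and put
$$
L:=2q^2\le 3200s^2,\qquad H:=5(n+1)L,\qquad S_j:=\{2qz+(jz^2\bmod q): 0\le z<q\}\quad(1\le j\le 2n).
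$$
Each $S_j$ is a $q$-element subset of $[0,L-1]$. For $1\le i\le n$ define
\begin{equation}\label{eq:formula}
D_i:=S_i\cup\{5Li\}\cup(H+S_{n+i}),\qquad a_i(X):=\sum_{d\in D_i}X^d .
\end{equation}
The frequencies that matter for the bits in positions $E\subseteq\{1,\dots,\lambda\}$ turn out to be
$$
\Xi_T(E):=\Big\{t+\sum_{e\in E}j_e\lfloor p/2^e\rfloor \bmod p\ :\ t,j_e\in\Z,\ |t|,|j_e|\le T\Big\}.
$$
The formula is designed to destroy all linear relations between them.

\begin{namedlemma}[Main]
Let $2\le n\le s$, and let $g$ be an integer with $Q:=2^g\ge4s$ and $\lambda\ge17nLg$. Put $\alpha_i:=a_i(Q)$ and $T:=\lfloor Q/(4s)\rfloor$. Then $\alpha_1,\dots,\alpha_n$ are distinct and lie in $[1,p-1]$. If $E$ is a pattern of size at most $s$, and $\xi_i\in\Xi_T(E_i)$ satisfy $\sum\alpha_i\xi_i=0$ in $\F_p$, then $\xi_1=\dots=\xi_n=0$.
\end{namedlemma}

For the optimal error we have to control all frequencies, each with its own weight. For $E=\{e_1<\dots<e_m\}$ put $e_0:=0$, $e_{m+1}:=\lambda$, and
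\begin{equation}\label{eq:weight}
N_b:=2^{e_{b+1}-e_b}\quad(0\le b\le m),\qquad \omega_E(\xi):=\prod_{b=0}^m\frac1{\max(1,\,N_b\|2^{e_b}\xi/p\|)} .
\end{equation}

\begin{namedlemma}[Supplementary]
Fix $n\ge2$ and $m\ge1$. There are a constant $C=C(n,m)$ and a deterministic algorithm which, given a sufficiently large prime $p$, finds in time $\lambda^C$ a vector $\alpha\in(\F_p^*)^n$ such that
$$
\sum_{\substack{\xi\in\F_p^n\setminus\{0\}\\ \alpha_1\xi_1+\dots+\alpha_n\xi_n=0}}\ \prod_{i=1}^n\omega_{E_i}(\xi_i)\le\frac{\lambda^C}{p}
$$
for every pattern with $|E_1|=\dots=|E_n|=m$.
\end{namedlemma}

The algorithm starts from $\alpha=(1,\dots,1)$ and repeatedly multiplies the coordinates by small primes. There can be exponentially many harmful relations, but they lie in $\lambda^{O(1)}$ subspaces. Lattice reduction finds these subspaces, and one choice of primes makes progress on all of them at once.

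Section \ref{sec:notation} fixes notation, and Section \ref{sec:discussion} lists the properties of digit sets that we use. The theorems and their history are in Section \ref{sec:results}. After the preliminaries of Section \ref{sec:aux}, we prove the theorems in Section \ref{sec:applications}. The properties are verified in Section \ref{sec:digits}, and the two lemmas are proved in Section \ref{sec:proofs}.

\section{Notation}\label{sec:notation}

We write $[n]=\{1,\dots,n\}$ and $\mathrm e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$. For a function $G$ on $\F_p$ we put $\widehat G(\xi):=p^{-1}\sum_yG(y)\mathrm e(-\xi y/p)$. Sets are identified with their indicator functions. The string of bits of $y\in\F_p$ in positions $E$ is denoted by $y|_E$. For a vector $y$ and a pattern $E$, the same symbol denotes all the revealed bits.

Both $A\ll B$ and $A=O(B)$ mean $|A|\le CB$, and $A\asymp B$ means $A\ll B\ll A$. In statements about lattices, in the Supplementary Lemma and in Theorem \ref{thm:optimal}, constants may depend on the dimension and on $n,m,s$. Elsewhere they are absolute.

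The covolume of a lattice is taken inside its real span, and the zero lattice has covolume $1$. Successive minima are denoted by $\mu_1\le\mu_2\le\cdots$.

\section{Discussion on Digit Sets}\label{sec:discussion}

A \emph{digit set} is a set of the form $\{y\in\F_p:y|_E=z\}$. In the three properties below, $E\subseteq[\lambda]$ has $m$ elements and $e_b,N_b$ are as in \eqref{eq:weight}.

\begin{property}\label{pr:decay}
Every digit set $W$ with positions $E$ satisfies $|\widehat W(\xi)|\le2(m+1)\,\omega_E(\xi)$.
\end{property}

\begin{property}\label{pr:smooth}
For every integer $T\ge1$ there is a randomized map $\Phi:\F_p\to\{0,1\}^E$ such that
\begin{enumerate}
\item for each $z$, the Fourier transform of $y\mapsto\Pr(\Phi(y)=z)$ is supported on $\Xi_T(E)$;
\item for uniform $y$ we have $\Pr(\Phi(y)\ne y|_E)\le8(m+1)/\sqrt T$.
\end{enumerate}
\end{property}

\begin{property}\label{pr:lattice}
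Let $\Gamma_E:=\{(h_0,\dots,h_m)\in\Z^{m+1}:h_b\equiv2^{e_b}h_0\pmod p\text{ for all }b\}$. In the norm $\big(\sum_b(N_bh_b/p)^2\big)^{1/2}$, this lattice has covolume $2^\lambda/p$, and all its successive minima are $\asymp1$.
\end{property}

The reduction of leakage to a Fourier sum over linear relations comes from \cite{bdir}. Property \ref{pr:decay} rests on splitting a digit set into generalized arithmetic progressions. This was done in \cite{mnpsw} to show that digit sets have small Wiener norm $\sum_\xi|\widehat W(\xi)|$. For random points the size of this norm is all that one needs. For a prescribed tuple we also need to know where the large coefficients are, and Properties \ref{pr:smooth} and \ref{pr:lattice} supply this information.

Several other ingredients have known antecedents. The sets $S_j$ are the Sidon sets of Erd\H os and Tur\'an \cite{et}. The idea of using a field element supported on a Sidon set appears in the work of Guruswami and Li \cite{gl} on Wozencraft codes. The sum in the Supplementary Lemma is a relative of Korobov's figure of merit for lattice rules \cite{korobov}. Our way of decreasing it is a deterministic analogue of the contraction arguments for heights of lattices due to Eskin, Margulis and Mozes \cite{emm}.

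\section{Results}\label{sec:results}

\subsection{A formula for all prime fields}

The closest earlier work is that of Hwang, Maji, Nguyen and Ye \cite{hmny}. They treat the case $k=n$ with one probe per share. They classify evaluation points against leakage of the lowest bit. For special moduli, such as Mersenne primes, they extend the classification to an arbitrary single bit and give explicit secure points. We remove the restrictions on the threshold and on the modulus, and allow many probes per share.

\begin{theorem}\label{thm:formula}
There are absolute constants $C,c>0$ with the following property. Let $2\le n\le s$, and let $p$ be a $\lambda$-bit prime with $\lambda\ge Cns^2\log s$. Put $g:=\lfloor\lambda/(17nL)\rfloor$ and $\alpha_i:=a_i(2^g)$. Then for all $2\le k\le n$,
$$
\Delta_k(\alpha;s)\le2^{-c\lambda/(ns^2)} .
$$
\end{theorem}

{\it Remark.} The points depend on $p$ only through $\lambda$. With $m$ bits read from each share, the insecurity is at most $2^{-c\lambda/(n^3m^2)}$. It is therefore negligible for $\lambda^{1/3-\eps}$ parties and bounded $m$, and also for boundedly many parties and $m\le\lambda^{1/2-\eps}$. We do not reach the whole range of the random construction \cite{mnpsw}, which tolerates a nearly linear number of probes even for $k=2$.

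\subsection{The optimal error}

For fixed $n$ and $s$, Theorem \ref{thm:formula} saves a small power of $p$. If the points may depend on $p$, we can save almost all of $p$.

\begin{theorem}\label{thm:optimal}
Fix $n\ge2$ and $s\ge2$. There are a constant $C=C(n,s)$ and a deterministic algorithm which, given a sufficiently large prime $p$, finds in time $(\log p)^C$ distinct nonzero points $\alpha_1,\dots,\alpha_n\in\F_p$ such that for all $2\le k\le n$,
$$
\Delta_k(\alpha;s)\le\frac{(\log p)^C}{p}.
$$
\end{theorem}

{\it Remark.} Every choice of points has $\Delta_2(\alpha;2)\ge1/p$. Indeed, the $p^2$ polynomials of degree at most $1$ correspond bijectively to the pairs formed by the first two shares. Exactly $((p+1)/2)^2$ pairs have both entries even. This number is not divisible by $p$, so these pairs are not divided equally among the $p$ secrets. Thus Theorem \ref{thm:optimal} is optimal for $k=2$ up to the logarithmic factor. We make no such claim for $k>2$.

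\subsection{Extension fields}

Let $\F=\F_0[X]/(f)$, where $\F_0$ is a finite field and $f$ is monic and irreducible of degree $\lambda$. An element is stored as a polynomial of degree less than $\lambda$, and a probe at position $e$ now reveals the whole coefficient of $X^{e-1}$. For $\F_0=\F_2$ this is again a physical bit. We define $\Delta_k(\alpha;s)$ as before.

Maji, Nguyen, Paskin-Cherniavsky and Ye \cite{mnpy} proved that random points are secure over such fields, and Venkitesh \cite{venkitesh} gave a partial derandomization. Formula \eqref{eq:formula} needs no randomness at all.

\begin{theorem}\label{thm:extension}
Let $2\le n\le s$ and $\lambda\ge17nL$. For every $\F_0$ and every $f$ as above, the points $\alpha_i:=a_i(X)$ satisfy $\Delta_k(\alpha;s)=0$ for all $2\le k\le n$. Moreover, any $s$ coefficients of the shares are independent and uniform.
\end{theorem}

{\it Remark.} For $n=2$ and $\F_0=\F_2$, the last assertion says that the Wozencraft code $\{(\alpha_1r,\alpha_2r):r\in\F\}$ has dual distance $\gg\sqrt\lambda$. The dual is also a Wozencraft code, written in the dual basis. As far as we know, $\sqrt\lambda$ is the largest order of distance achieved explicitly in this ensemble \cite{gl}.

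\section{Auxiliary Lemmas}\label{sec:aux}

It is enough to use the randomness of the linear coefficient of $P$.

\begin{proposition}\label{prop:reduction}
Let $r\in\F$ and $u\in\F^n$ be uniform. Suppose that for all $v\in\F^n$ and all patterns $E$ of size at most $s$, the statistical distance between $(v+r\alpha)|_E$ and $u|_E$ is at most $\eps$. Then $\Delta_k(\alpha;s)\le2\eps$ for all $2\le k\le n$.
\end{proposition}
\begin{proof}
Condition on all coefficients of $P$ except the linear one. The vector of shares then has the form $v+r\alpha$. So for each secret the revealed bits are within distance $\eps$ of $u|_E$.
\end{proof}

For functions $G_1,\dots,G_n$ on $\F_p$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
\frac1p\sum_{r\in\F_p}\prod_iG_i(v_i+r\alpha_i)=\sum_{\xi:\ \sum\alpha_i\xi_i=0}\ \prod_i\widehat G_i(\xi_i)\,\mathrm e(\xi_iv_i/p).
\end{equation}

\begin{proposition}\label{prop:sidon}
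If $j,j'\in[2n]$ and $x\in\Z$, then $|S_j\cap(S_{j'}+x)|\le2$, unless $j=j'$ and $x=0$.
\end{proposition}
\begin{proof}
A common element, with parameters $z$ and $z'$, gives $x=2qa+b$, where $a=z-z'$, $|a|,|b|<q$ and $b\equiv jz^2-j'(z-a)^2\pmod q$. The integers $a,b$ are determined by $x$. Hence $z$ is a root of the polynomial $jZ^2-j'(Z-a)^2-b$ over $\F_q$. Since $q$ is odd and $q>2n$, this polynomial vanishes identically only if $j=j'$ and $a=b=0$.
\end{proof}

We use two standard facts about a lattice of rank $D$. Minkowski's second theorem says that $\mu_1\cdots\mu_D\asymp\covol$. The algorithm of Lenstra, Lenstra and Lov\'asz \cite{lll}, given a rational Gram matrix, finds in deterministic polynomial time a \emph{reduced} basis $b_1,\dots,b_D$. Such a basis and its Gram--Schmidt vectors satisfy $|b_j|\asymp|b_j^*|\asymp\mu_j$. For an arbitrary basis we have the following one-sided statement.

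\begin{proposition}\label{prop:gs}
Let $b_1,\dots,b_D$ be any basis of a lattice. Put $x_j:=\log\mu_j$ and $z_j:=\log|b_j^*|$. Then the Euclidean norms of these vectors satisfy $|x|\le|z|+O(1)$.
\end{proposition}
\begin{proof}
Let $w_1\le\dots\le w_D$ be the numbers $z_j$ in increasing order, and put $\Sigma_r:=\sum_{j\le r}(x_j-w_j)$.

Take independent lattice vectors of lengths $\mu_1,\dots,\mu_r$. Their exterior product is a nonzero integer combination $\sum n_Ib_I$ of the products $b_I=\bigwedge_{j\in I}b_j$ with $|I|=r$. Among the sets with $n_I\ne0$, choose one with the largest sum of elements. In the orthogonal basis formed by the products of the $b_j^*$, the coefficient of $b_I^*$ is then $n_I$. Therefore $\mu_1\cdots\mu_r\ge\prod_{j\in I}|b_j^*|$, and so $\Sigma_r\ge0$.

By Minkowski's theorem $\Sigma_D=O(1)$. Summation by parts gives
$$
|x|^2-\langle x,w\rangle=x_D\Sigma_D-\sum_{r<D}(x_{r+1}-x_r)\Sigma_r\le O(|x|).
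$$
Since $\langle x,w\rangle\le|x||z|$, the claim follows.
\end{proof}

The last proposition contains the combinatorics of \eqref{eq:formula}. For $U\subset[n]\times\Z$, call an integer $x$ \emph{lonely} if it belongs to $D_i+u$ for exactly one pair $(i,u)\in U$, while $x-1$ belongs to $D_i+u$ for no such pair.

\begin{proposition}\label{prop:lonely}
Let $J\ge17nL$ be an integer and let $|U|\le2s$. If the interval $I:=[H+L+3-J,\,-1]$ contains no lonely integer, then every $(i,u)\in U$ has $u>-L$ or $u\le2L-J-2$.
\end{proposition}
\begin{proof}
Suppose that $(i,u)\in U$, $(i,u-1)\notin U$ and $L+3-J\le u\le-L$. If $u\ge H+L+3-J$, put $S:=S_i+u$. Otherwise $u\le-H-L$, because $J\ge2H+2L+2$, and we put $S:=S_{n+i}+H+u$. In both cases $S\subseteq I\cap(D_i+u)$.

Consider the at most $4s$ sets $D_{i'}+u'+\delta$, where $(i',u')\in U$ and $\delta\in\{0,1\}$. Each is a disjoint union of three pieces: a point and two translates of sets $S_j$. Since $(i,u-1)\notin U$, the only piece with the same index $j$ and the same shift as $S$ is $S$ itself, which comes from $(i',u',\delta)=(i,u,0)$. By Proposition \ref{prop:sidon}, the other pieces together cover at most $5\cdot4s<q$ elements of $S$. Any remaining element of $S$ is lonely, a contradiction.

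So, for each $i$, a maximal run of consecutive integers $u$ with $(i,u)\in U$ starts either above $-L$ or at a point $u\le L+2-J$. A run has at most $2s$ elements, and $L+1+2s\le2L-2$.
\end{proof}

\section{Proofs of the Theorems}\label{sec:applications}

\subsection{Proof of Theorem \ref{thm:formula}}
If $C$ is large, then $g\gg\lambda/(ns^2)$ and $Q=2^g\ge s^{40}$. So the Main Lemma applies, with $T\ge Q/(8s)$.

Fix $v\in\F_p^n$ and a pattern $E$ of size at most $s$. Let $\Phi_i$ be the map of Property \ref{pr:smooth} for $E_i$, with independent randomness for different $i$. Given strings $z_i$, apply \eqref{eq:fourier} to $G_i(y):=\Pr(\Phi_i(y)=z_i)$. By the Main Lemma only $\xi=0$ contributes. Hence $(\Phi_i(v_i+r\alpha_i))_i$ has exactly the same distribution as $(\Phi_i(u_i))_i$ for uniform $u\in\F_p^n$.

Each coordinate of $v+r\alpha$ and of $u$ is uniform. For either vector, the outputs of the maps $\Phi_i$ therefore differ from the true bits with probability at most $8(s+n)/\sqrt T\le16s/\sqrt T$. Proposition \ref{prop:reduction} gives
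$$
\Delta_k(\alpha;s)\le64s/\sqrt T\le64s\sqrt{8s/Q}\le Q^{-1/4}. \qed
$$

\subsection{Proof of Theorem \ref{thm:optimal}}
Take $\alpha$ from the Supplementary Lemma with $m=s$. Revealing more bits cannot decrease statistical distance, so it suffices to treat patterns with $|E_i|=s$ for all $i$. Let $W_i$ be digit sets with positions $E_i$. By \eqref{eq:fourier} and Property \ref{pr:decay},
$$
\Big|\Pr(v_i+r\alpha_i\in W_i\text{ for all }i)-\prod_i\frac{|W_i|}p\Big|\le(2s+2)^n\frac{\lambda^C}p .
$$
Summing over the $2^{ns}$ choices of these sets shows that $(v+r\alpha)|_E$ is within $O(\lambda^C/p)$ of $u|_E$.

In particular the points are distinct when $p$ is large. If $\alpha_i=\alpha_j$ with $i\ne j$, then for $v=0$ the lowest bits of these two coordinates always agree, whereas those of $u_i$ and $u_j$ agree with probability $1/2+o(1)$. Proposition \ref{prop:reduction} completes the proof. \qed

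\subsection{Proof of Theorem \ref{thm:extension}}
The polynomials $a_i$ are distinct, nonzero, and of degree less than $H+L<\lambda$. As in Proposition \ref{prop:reduction}, it suffices to show that the $\F_0$-linear map $r\mapsto(r\alpha)|_E$ is surjective. Suppose that a linear combination of its coordinates, with coefficients $j_{ie}\in\F_0$ for $e\in E_i$, vanishes identically. We show that all $j_{ie}$ are zero.

We work with Laurent series in $X^{-1}$, and write $\Res$ for the coefficient of $X^{-1}$. Let $\beta_e$ be the polynomial part of $f/X^e$. If $\deg y<\lambda$, then $y\beta_e/f$ and $y/X^e$ differ by a series of degree at most $-2$. So the coefficient of $X^{e-1}$ in $y$ equals $\Res(y\beta_e/f)$. The map $y\mapsto\Res(y/f)$ is a well-defined nonzero linear functional on the field $\F$. Our assumption therefore means that
$$
\sum_ia_i\xi_i\equiv0\pmod f,\qquad\text{where}\quad\xi_i:=\sum_ej_{ie}\beta_e=f\tau_i+\rho_i,\quad\tau_i:=\sum_ej_{ie}X^{-e},\quad\deg\rho_i<0 .
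$$
Thus $\sum a_i\tau_i$ is a polynomial plus a series of degree less than $H+L-\lambda$.

Put $U:=\{(i,-e):j_{ie}\ne0\}$ and $J:=\lambda$. At a lonely integer $x$, the coefficient of $X^x$ in $\sum a_i\tau_i$ is nonzero. So $I$ contains no lonely integer. Proposition \ref{prop:lonely} gives $\tau_i=\tau_i'+\tau_i''$, where $X^L\tau_i'$ is a polynomial and $\deg\tau_i''<2L-\lambda$. Then
$$
\eta_i:=X^L\xi_i-fX^L\tau_i'=X^L(f\tau_i''+\rho_i)
$$
is a polynomial of degree less than $3L$.

The polynomial $\sum a_i\eta_i$ is divisible by $f$ and has degree less than $H+4L<\lambda$, so it is zero. By \eqref{eq:formula}, its coefficients in degrees $5Li,\dots,5Li+3L-1$ are those of $\eta_i$. Hence $\eta_i=0$, and so $f$ divides $\xi_i$. Since the $\beta_e$ have distinct degrees $\lambda-e<\lambda$, all $j_{ie}$ vanish. \qed

\section{Digit Sets}\label{sec:digits}

\subsection{Proof of Property \ref{pr:decay}}
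Write $y\in[0,2^\lambda)$ as $\sum_{b=0}^my_b2^{e_b}$ with $0\le y_b<N_b$. For $b<m$, bit $e_{b+1}$ of $y$ is the top bit of $y_b$. So the condition $y|_E=z$ restricts each $y_b$ to an interval. The condition $y<p$ splits into at most $m+1$ disjoint conditions of the same kind, according to the highest block in which $y$ differs from $p$. Summing geometric series,
$$
|\widehat W(\xi)|\le\frac{m+1}p\prod_{b=0}^m\min\big(N_b,\|2^{e_b}\xi/p\|^{-1}\big)=(m+1)\frac{2^\lambda}p\,\omega_E(\xi). \qed
$$

\subsection{Proof of Property \ref{pr:smooth}}
Write $p/2^e=\beta_e+\eps_e$ with $\beta_e\in\Z$ and $0\le\eps_e<1$. Map $y\in\{0,\dots,p-1\}$ to the point $\theta(y)\in(\R/\Z)^{m+1}$ with coordinates
$$
\theta_0=(y+\tfrac12)/p,\qquad\theta_e=(y+\tfrac12)\beta_e/p\quad(e\in E).
$$
For any point $\theta$ of this torus, represent $\theta_0$ in $[0,1)$, and let $\Psi(\theta)\in\{0,1\}^E$ record for which $e$ the fractional part of $\theta_e+\eps_e\theta_0$ exceeds $1/2$. At $\theta(y)$ this quantity equals $(y+\frac12)/2^e$ modulo $1$, so $\Psi(\theta(y))=y|_E$.

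Set $\Phi(y):=\Psi(\theta(y)+\nu)$, where the coordinates of $\nu$ are independent and have the Fej\'er kernel of degree $T$ as their density. Then $\Pr(\Psi(\theta+\nu)=z)$ is a trigonometric polynomial of degree at most $T$ in each coordinate of $\theta$. Substituting $\theta=\theta(y)$ proves (1).

Let $\eta:=1/(8\sqrt T)$. We have $\Phi(y)=y|_E$ unless one of the following happens.
\begin{itemize}
\item Some coordinate of $\nu$ is at distance more than $\eta$ from $0$. The kernel is at most $1/(4T\|x\|^2)$, so this has probability at most $(m+1)/(2T\eta)$.
\item We have $\|\theta_0\|\le\eta$. An interval $(0,x]$ contains at most $2x$ elements of $\Z+\frac12$, so this has probability at most $4\eta$.
\item For some $e\in E$, the number $(y+\frac12)/2^e$ is within $2\eta$ of $\frac12\Z$. By the same count, applied in each period of length $2^{e-1}$, a given $e$ accounts for at most $16\eta2^\lambda<32\eta p$ values of $y$.
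\end{itemize}
The total probability is at most $(m+1)\big(1/(2T\eta)+32\eta\big)=8(m+1)/\sqrt T$. \qed

\subsection{Proof of Property \ref{pr:lattice}}
The lattice has index $p^m$ in $\Z^{m+1}$, and $\prod N_b=2^\lambda$. This gives the covolume.

Suppose that $h\in\Gamma_E$ has norm less than $1/2$. For $b<m$, the integers $h_{b+1}$ and $N_bh_b$ are congruent modulo $p$ and smaller than $p/2$ in absolute value, so they are equal. Then $2^\lambda|h_0|=N_m|h_m|<p/2$, which forces $h=0$. Hence $\mu_1\ge1/2$, and Minkowski's theorem bounds all the minima from above. \qed

\section{Proofs of the Main and Supplementary Lemmas}\label{sec:proofs}

\subsection{Proof of the Main Lemma}
We follow the proof of Theorem \ref{thm:extension}, keeping track of carries. Put $J:=\lceil\lambda/g\rceil\ge17nL$, so that $Q^{J-1}<p<Q^J$. The integers $\alpha_i$ have different digits in base $Q$ and satisfy $0<\alpha_i<Q^{H+L}<p$.

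Represent $\xi_i$ by the integer
$$
t_i+\sum_{e\in E_i}j_{ie}\lfloor p/2^e\rfloor=p\tau_i+\rho_i,\qquad\text{where}\quad\tau_i:=\sum_{e\in E_i}j_{ie}2^{-e},\quad|\rho_i|\le(s+1)T\le Q/2 .
$$
Since $p$ divides $\sum\alpha_i\xi_i$ and $n<Q$,
\begin{equation}\label{eq:near}
\Big\|\sum_i\alpha_i\tau_i\Big\|\le\frac1p\sum_i\alpha_i|\rho_i|<\tfrac12Q^{H+L+3-J}.
\end{equation}

\emph{Step 1: the numbers $\tau_i$ have few digits.} Every dyadic rational has a unique finite expansion in base $Q$ with integer digits in $(-Q/2,Q/2]$. If its highest nonzero digit is at position $u$, then its absolute value exceeds $Q^u/3$. Let $\tau_i=\sum_uc_{iu}Q^u$ be this expansion.

Put $V_i:=\{-\lceil e/g\rceil:e\in E_i\}$. Grouping terms, we can also write $\tau_i=\sum_{v\in V_i}c'_vQ^v$ with integers $|c'_v|\le sTQ/2\le Q^2/8$. Suppose that neither $u$ nor $u-1$ lies in $V_i$. The terms with $v\le u-2$ add up to at most $Q^u/4$ in absolute value, so their sum has digits only below position $u$. The other terms lie in $Q^{u+1}\Z$. Hence $c_{iu}=0$. It follows that $U:=\{(i,u):c_{iu}\ne0\}$ has at most $2s$ elements.

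\emph{Step 2: the digits lie near the two ends.} We have
$$
\sum_i\alpha_i\tau_i=\sum_yC_yQ^y,\qquad C_y:=\sum_{(i,u)\in U:\ y\in D_i+u}c_{iu},\qquad|C_y|\le sQ .
$$
Let $x\le-1$ be lonely. Then $1\le|C_x|\le Q/2$ and $C_{x-1}=0$. The terms with $y\le x-2$ contribute at most $2sQ^{x-1}\le Q^x/2$ in absolute value. The terms with $y>x$ lie in $Q^{x+1}\Z$, and so do all integers. Therefore $\|\sum\alpha_i\tau_i\|\ge Q^x/2$, and \eqref{eq:near} gives $x<H+L+3-J$.

So Proposition \ref{prop:lonely} applies. It shows that $\tau_i=\tau_i'+\tau_i''$, with $Q^L\tau_i'\in\Z$ and $|\tau_i''|\le Q^{2L-J-1}$.

\emph{Step 3: the relation holds over $\Z$.} The integers
$$
\eta_i:=Q^L\xi_i-pQ^L\tau_i'=Q^L(p\tau_i''+\rho_i)
$$
satisfy $\eta_i\equiv Q^L\xi_i\pmod p$ and $|\eta_i|\le Q^{3L}$. The sum $\sum\alpha_i\eta_i$ is divisible by $p$, and its absolute value is at most $nQ^{H+4L}<Q^{J-1}<p$. So it is zero. With $Z:=Q^{5L}$, formula \eqref{eq:formula} turns this into
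$$
A+\eta_1Z+\dots+\eta_nZ^n+BZ^{n+1}=0,
$$
where $A,B\in\Z$ and $|A|\le nQ^{4L}<Z$. Reducing modulo $Z$ repeatedly gives $A=\eta_1=\dots=\eta_n=0$. Since $p$ is odd, every $\xi_i$ is zero in $\F_p$. \qed

\subsection{Proof of the Supplementary Lemma}

Put $D:=n(m+1)$. We view $\R^D$ as the sum of $n$ blocks $\R^{m+1}$, with projections $\pi_1,\dots,\pi_n$, and index the coordinates by pairs $c=(i,b)$. Fix a pattern $E$ with all $|E_i|=m$. Let $e_c$ and $N_c$ be the numbers $e_b$ and $N_b$ attached to $E_i$ in \eqref{eq:weight}. For $\alpha\in(\F_p^*)^n$ define
$$
\Lambda_E(\alpha):=\Big\{h\in\Gamma_{E_1}\oplus\dots\oplus\Gamma_{E_n}:\ \sum_i\alpha_ih_{i,0}\equiv0\pmod p\Big\}.
$$
This lattice has index $p$ in the direct sum, and it lies between $p\Z^D$ and $\Z^D$.

A \emph{shape} is a tuple $X=(X_c)$ of powers of two with $1\le X_c\le N_c$. Its volume is $V(X):=\prod X_c$, and it defines the norm
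$$
|h|_X:=\Big(\sum_c\Big(\frac{N_ch_c}{pX_c}\Big)^2\Big)^{1/2}.
$$
The shape is \emph{critical} if $V(X)=2^\lambda$. In a critical norm, $\Lambda_E(\alpha)$ has covolume $p(2^\lambda/p)^n2^{-\lambda}\asymp1$. There are $\lambda^{O(1)}$ pairs $(E,X)$. We first find $\alpha$ such that
\begin{equation}\label{eq:goal}
\mu_1\big(\Lambda_E(\alpha),|\cdot|_X\big)\ge1/K\quad\text{for all $E$ and all critical $X$},\qquad 1\le K\le\lambda^{O(1)} .
\end{equation}

\emph{Step 1: split subspaces have large covolume.} Call a rational subspace $W\subseteq\R^D$ \emph{split} if $W=\bigoplus_i\pi_i(W)$. We claim that for $\Lambda=\Lambda_E(\alpha)$, in any critical norm,
\begin{equation}\label{eq:split}
\covol(\Lambda\cap W)\gg1\quad\text{whenever $W$ is split.}
\end{equation}
Put $\Gamma_i':=\Gamma_{E_i}\cap\pi_i(W)$. The index of $\Lambda\cap W$ in $\bigoplus\Gamma_i'$ is $1$ or $p$.

If it is $1$, then $h_0\equiv0\pmod p$ for every $h\in\Gamma_i'$, and so $\Lambda\cap W\subseteq p\Z^D$. Nonzero vectors of $p\Z^D$ have norm at least $1$, because $X_c\le N_c$. Minkowski's theorem gives \eqref{eq:split}.

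Suppose that the index is $p$. By Property \ref{pr:lattice} and the inequalities $X_c\ge1$, the lattice $\Gamma_{E_i}$ has $m+1$ independent vectors of norm $O(1)$. Adjoining some of them to a basis of $\Gamma_i'$ gives a basis of a sublattice of full rank. Hence $\covol(\Gamma_{E_i})\ll\covol(\Gamma_i')$, and
$$
\covol(\Lambda\cap W)=p\prod_i\covol(\Gamma_i')\gg p\prod_i\covol(\Gamma_{E_i})=\covol(\Lambda)\gg1 .
$$

\emph{Step 2: the algorithm.} Start with $\alpha=(1,\dots,1)$. One round consists of the following operations.
\begin{enumerate}
\item For every $E$ and every critical $X$, compute a reduced basis of $\Lambda_E(\alpha)$ in the norm $|\cdot|_X$, and write it as a $D\times D$ integer matrix.
\item Find distinct primes $\ell_1,\dots,\ell_n\in[Y,2Y]$ that divide no nonzero minor, of any order, of any of these matrices.
\item Replace each $\alpha_i$ by $\ell_i\alpha_i\bmod p$.
\end{enumerate}
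Since $p\Z^D\subseteq\Lambda_E(\alpha)\subseteq\Z^D$, all successive minima lie between $1/p$ and $2^\lambda$. So the minors have $O(\lambda)$ bits, and in each round they have at most $\lambda^{C_1}$ prime factors altogether, for some integer $C_1=C_1(n,m)$. Take $Y:=\lambda^{C_1+1}$. For large $p$, Chebyshev's estimate shows that the required primes exist, and $2Y<p$. A round takes time $\lambda^{O(1)}$.

\emph{Step 3: the effect of one round.} Fix $E$ and a critical $X$. Let $\Lambda$ and $\Lambda'$ be the lattices before and after the round. Let $x,x'\in\R^D$ be their vectors of logarithms of successive minima. Let $W_j$ be the span of the first $j$ vectors of the reduced basis of $\Lambda$, and put
$$
\delta_j:=\sum_i\dim\pi_i(W_j)-j .
$$
Then $0\le\delta_j\le D$ and $\delta_0=\delta_D=0$. Moreover, $\delta_j=0$ exactly when $W_j$ is split.

Let $S$ be the linear map that multiplies the $i$-th block by $\ell_i$. The primes $\ell_i$ are invertible modulo $p$, so $S\Lambda'=\Lambda\cap S\Z^D$. Hence $S\Lambda'\cap W_j$ is the kernel of the map
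$$
\Lambda\cap W_j\to\bigoplus_i(\Z/\ell_i\Z)^{m+1},\qquad h\mapsto(\pi_i(h)\bmod\ell_i)_i .
$$
By the choice of the primes, the $i$-th component has rank $\dim\pi_i(W_j)$ over $\Z/\ell_i\Z$. The primes are distinct, so the kernel has index $\prod_i\ell_i^{\dim\pi_i(W_j)}$. The map $S$ multiplies every length by a factor between $Y$ and $2Y$. Consequently
$$
\covol(\Lambda'\cap S^{-1}W_j)\asymp Y^{\delta_j}\covol(\Lambda\cap W_j)\asymp Y^{\delta_j}e^{x_1+\dots+x_j}.
$$
Choose a basis of $\Lambda'$ adapted to the flag $(S^{-1}W_j)_j$. The logarithms of its Gram--Schmidt lengths are $x_j+w_j\log Y+O(1)$, where $w_j:=\delta_j-\delta_{j-1}$. Proposition \ref{prop:gs} gives
\begin{equation}\label{eq:round}
|x'|\le|x+w\log Y|+O(1).
\end{equation}
In particular, $|x'|\le|x|+C_2\log Y$ in every round.

We claim that $|x'|\le|x|-1$ whenever $|x|\ge C_3\log Y$, for a large constant $C_3$. Let $\gamma=x_{r+1}-x_r$ be the largest gap between consecutive coordinates of $x$. Since $\sum x_j=O(1)$, we have $\gamma\gg|x|$ and
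$$
x_1+\dots+x_r\le-\frac{r(D-r)}D\gamma+O(1)\le-\frac\gamma2+O(1).
$$
By \eqref{eq:split}, the subspace $W_r$ is not split, so $\delta_r\ge1$. Therefore
$$
\langle x,w\rangle=-\sum_{j<D}\delta_j(x_{j+1}-x_j)\le-\gamma .
$$
It follows that $|x+w\log Y|^2\le|x|^2-c_1|x|\log Y+O(\log^2Y)$ for a constant $c_1>0$. If $C_3$ is large, then \eqref{eq:round} gives $|x'|\le|x|-\frac{c_1}4\log Y+O(1)$. This proves the claim for large $p$.

Initially $|x|=O(\lambda)$. By the two bounds on $|x'|$, the inequality $|x|\le(C_2+C_3)\log Y$ holds after $O(\lambda)$ rounds, and it remains true in all later rounds. This applies to all pairs $(E,X)$ simultaneously. So after $O(\lambda)$ rounds \eqref{eq:goal} holds with $K=Y^{C_2+C_3}$.

\emph{Step 4: counting relations.} Fix $E$, and let $\alpha$ satisfy \eqref{eq:goal}. For $\xi\in\F_p^n$ and $c=(i,b)$ put $u_c(\xi):=N_c\|2^{e_c}\xi_i/p\|$. Let $R(X)$ be the number of nonzero $\xi$ with $\sum\alpha_i\xi_i=0$ and $u_c(\xi)\le X_c$ for all $c$. We show that every shape satisfies
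\begin{equation}\label{eq:count}
R(X)\le\lambda^{O(1)}V(X)/p .
\end{equation}
Taking least absolute residues of the numbers $2^{e_c}\xi_i$ maps the solutions of $\sum\alpha_i\xi_i=0$ injectively to vectors $h\in\Lambda_E(\alpha)$ with $N_c|h_c|/p=u_c(\xi)$. Call $\{h:N_c|h_c|/p\le X_c\text{ for all }c\}$ the box of $X$. By \eqref{eq:goal} and a packing argument, any translate of the box of a critical shape contains $O(K^D)$ lattice points.

If $V(X)\ge2^\lambda$, then halving entries of $X$ leads to a critical shape. The box of $X$ is covered by $V(X)/2^\lambda$ translates of the smaller box, and \eqref{eq:count} follows.

If $V(X)<2^\lambda$, then doubling entries leads to a critical shape, because $\prod N_c=2^{n\lambda}$. Hence $R(X)\ll K^D$. Put $K_1:=\lceil2DK\rceil$, and let $M=\lambda^{O(1)}$ be the least power of two with $M\ge K_1^{D+1}$. The bound just obtained gives \eqref{eq:count} when $V(X)>2^\lambda/M^D$.

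In the remaining case we show that $R(X)=0$. Suppose that $\xi$ is counted by $R(X)$. By Dirichlet's theorem there is an integer $1\le t\le K_1^D<p$ with $u_c(t\xi)\le N_c/K_1$ for all $c$. Also $u_c(t\xi)\le tX_c$, so
$$
u_c(t\xi)\le\min(MX_c,N_c)/K_1 .
$$
The shape with entries $\min(MX_c,N_c)$ has volume at most $2^\lambda$, so it can be enlarged to a critical shape. In the norm of that shape, $t\xi\ne0$ gives a nonzero lattice vector of length at most $\sqrt D/K_1<1/K$. This contradicts \eqref{eq:goal}, and \eqref{eq:count} is proved.

Finally, assign to each nonzero solution $\xi$ the shape in which $X_c$ is the least power of two that is at least $\max(1,u_c(\xi))$. Then $\prod_i\omega_{E_i}(\xi_i)\le2^D/V(X)$. There are at most $(\lambda+1)^D$ shapes, so the sum in the lemma is at most
$$
\sum_X\frac{2^DR(X)}{V(X)}\le\frac{\lambda^{O(1)}}p . \qed
$$

\end{document}
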